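# Short Proofs for the Gap of Finite Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haqi proved a weighted form of Kahn's ideal conjecture on expected ranks in a random linear extension, and with it the bound $\operatorname{gap}(P)\le 2\mathrm w(P)-1$. We derive a stronger weighted inequality from one quadratic identity and one summation, without quoting any correlation inequality. We also obtain Kahn's conjecture directly from Brunn's concavity principle. Finally, we shorten the proofs of Haqi's two counterexamples: a block construction reduces the chain-gap theorem to shuffles of two chains, and a simpler induction lowers the entropy constant from $3$ to $2$.

## 1. Introduction

Consider a poset $P$ on $n\ge1$ elements and a uniformly random linear extension $f:P\to\{1,\dots,n\}$. The *expected rank* of $x$ is $h_P(x)=\mathbb E f(x)$. For $C\subseteq P$, sort the numbers $0$, $n+1$ and $h_P(x)$ for $x\in C$, and let $\operatorname{gap}_P(C)$ be the largest difference between neighbors. Following Aires and Kahn [AK], put $\operatorname{gap}(P)=\operatorname{gap}_P(P)$. We write $\mathrm w(P)$ for the width and $e(P)$ for the number of linear extensions.

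Let $D$ be a nonempty ideal (down-set) of $P$ with set of maximal elements $A$. Kahn conjectured [AK, Conjecture 2.11] that
$$\max_{a\in A}h_P(a)\ge |D|-|A|+1.\tag{1}$$
The main theorem of Haqi [H, Theorem 4.1] is the stronger statement
$$\sum_{a\in A}\frac{e(D-a)}{e(D)}\,h_P(a)\ge |D|-|A|+1,\tag{2}$$
in which the weights sum to one.

Haqi also gave negative answers to two questions from [AK]. Does every $P$ contain a chain $C$ with $\operatorname{gap}_P(C)=O(\mathrm w(P))$? And does a large gap force a large value of
$$\tau(P)=\max_{\varnothing\ne X\subseteq P}H(\sigma_P|_X)/|X|\,?$$
Here $\sigma_P|_X$ is the order that $f$ induces on $X$, and $H$ is entropy in bits.

### 1.1 Main results and proof ideas

Theorem 4.1 proves (2) with $\binom{|A|}2/|D|$ added to the right side. Let $q_I(x)$ be $|I|$ times the probability that $x$ is last in a random extension of the ideal $I$. A single identity shows that $q_I(x)$ can only decrease as $I$ grows. Summing this comparison over the prefixes of $f$ gives the theorem.

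The gap–width bound needs only (1), and for (1) we can dispense with both steps. Section 4.3 proves it by comparing one section through the centroid of the order polytope with a parallel face.

Theorem 5.1 answers the chain question. We build the poset from blocks of slowly varying proportions, so that one ratio estimate handles every place where a chain can switch sides.

Theorem 6.1 answers the entropy question using Haqi's posets. An induction hypothesis with room to absorb errors replaces his summable error sequence.

### 1.2 Proof organization

The complete proof of (2) consists of (3) and Sections 4.1 and 4.2. Section 4.3, Section 5 and Section 6 are independent of that proof and of each other.

## 2. Related work

Haqi's proof of (2) starts from Fishburn's inequality [Fi], which was originally proved using the four functions theorem; see [CP, Section 7], and [LP] for a related injection. He deduces a monotonicity property of the last element, compares $D$ with another ideal through their intersection, and averages over ideals. Inequality (1) has since been used in Aires's proof of the Kahn–Saks conjecture [Ai].

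The shortest earlier proof of (2) that we know can be assembled from Aguilera [Ag, Lemma 1.1 and (17)]. He proves monotonicity by induction, using the last-element recurrence for the ratios $e(K+a)/e(K)$. He then uses a compact form of Haqi's averaging, which he takes from a note accompanying work of Heilman.

Sections 4.1 and 4.2 follow this two-step plan, and the credit for it belongs to these authors. Our contribution there is the identity (6). It treats the two added elements symmetrically, and so removes Aguilera's case distinctions and his balancing of lost against gained probability. It also keeps Fishburn's factorials, which his lemma omits and which give our stronger bound. Compared with [H], the saving includes the whole appeal to Fishburn's theorem. Compared with [Ag], whose argument is already short, it is modest.

Section 4.3 takes a different route. Its bound on a central section is an instance of a theorem of Fradelizi [Fr], and we prove the case we need. Kahn and Linial [KL] applied Brunn–Minkowski to order polytopes, but we have not seen it connected with (1).

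The chain example in [H] is a lattice path above a concave wall, and we keep that idea. Its analysis there involves three ranges of slopes, the FKG inequality and estimates of Ott and Velenik for positive random walks. Section 5 needs none of these. In Section 6, the construction and the idea of contracting separated blocks are Haqi's.

## 3. Preliminaries and notation

Subsets carry the induced order, $e(\varnothing)=1$, and $h=h_P$. We write $S+x$ and $S-x$ for adding and removing an element, and $\operatorname{Max}S$ for the set of maximal elements. For $S\subseteq P$, put
$$v(S)=\begin{cases}e(S)/|S|!&\text{if $S$ is an ideal of $P$},\\0&\text{otherwise.}\end{cases}$$
For an ideal $I$ and $x\in I$, the set $I-x$ is an ideal exactly when $x\in\operatorname{Max}I$. Sorting the extensions of $I$ by their last element therefore gives
$$q_I(x)=\frac{v(I-x)}{v(I)},\qquad \sum_{x\in I}q_I(x)=|I|.\tag{3}$$
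The sum formula also holds for $I=\varnothing$.

Sections 4.3 and 6 use the *order polytope* $\mathcal O(P)$ of order-preserving maps $P\to[0,1]$. To sample a uniform point $F$ of it, sort $n$ independent uniform numbers and give the $f(x)$th smallest to $x$. Hence
$$\mathbb E F(x)=h(x)/(n+1).\tag{4}$$

## 4. Gap–width bound

**Theorem 4.1 (Weighted ideal inequality).** *Let $D$ be a nonempty ideal of $P$, and put $A=\operatorname{Max}D$, $d=|D|$ and $r=|A|$. Then*
$$\sum_{a\in A}\frac{e(D-a)}{e(D)}\,h(a)\ \ge\ d-r+1+\frac1d\binom r2 .$$
*In particular, (1) and (2) hold.*

**Corollary 4.2.** $\operatorname{gap}(P)\le2\mathrm w(P)-1$.

### 4.1 Last-element monotonicity

**Lemma 4.3.** *If $I\subseteq J$ are ideals and $x\in I$, then $q_J(x)\le q_I(x)$.*

*Proof.* We prove the two-element case of Fishburn's inequality: for $K\subseteq P$ and distinct $a,b\notin K$,
$$v(K+a)\,v(K+b)\le v(K)\,v(K+a+b).\tag{5}$$
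Taking $K=I-x$ and $a=x$ gives the lemma for $J=I+b$. The general case follows by adding one element at a time.

Use induction on $|K|$. We may assume that $K+a$ and $K+b$ are ideals, and then so are $K$ and $K+a+b$. Put $k=|K|$ and
$$\alpha=\frac{v(K+a)}{v(K)},\qquad \beta=\frac{v(K+b)}{v(K)},\qquad\gamma=\frac{v(K+a+b)}{v(K)}.$$
For $y\in\operatorname{Max}K$, let $\alpha_y,\beta_y,\gamma_y$ be the same ratios for $K-y$, and let $q_y=q_K(y)$. With sums over these $y$, formula (3) for the four ideals reads
$$\begin{aligned}
\sum q_y&=k,&\sum q_y\alpha_y&=(k+1)\alpha-1,\\
\sum q_y\beta_y&=(k+1)\beta-1,\qquad&\sum q_y\gamma_y&=(k+2)\gamma-\alpha-\beta .
\end{aligned}$$
Multiply these by $\alpha\beta$, $-\beta$, $-\alpha$ and $1$, respectively, and add:
$$(k+2)(\gamma-\alpha\beta)=\sum q_y\Big[(\gamma_y-\alpha_y\beta_y)+(\alpha-\alpha_y)(\beta-\beta_y)\Big].\tag{6}$$
The three differences on the right are nonnegative, by (5) for $K-y$ with the pairs $(a,b)$, $(a,y)$ and $(b,y)$. Thus $\gamma\ge\alpha\beta$. This includes $K=\varnothing$, where the sums are empty. ∎

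### 4.2 Averaging over prefixes

*Proof of Theorem 4.1.* Put $B=D\setminus A$. For every ideal $I$, Lemma 4.3 and (3) give
$$\sum_{x\in B\cap I}q_I(x)+\sum_{a\in A\cap I}q_D(a)\ \le\sum_{x\in D\cap I}q_{D\cap I}(x)=|D\cap I|.$$
Apply this to $I_k=\{x:f(x)\le k\}$, sum over $1\le k\le n$, and take expectations. Given the set $I_k$, its order is a uniform extension, so the term $q_{I_k}(x)$ contributes $k\,\mathbb P(f(x)=k)$. Also, each $x$ belongs to $n+1-f(x)$ of the sets $I_k$. Hence
$$\sum_{x\in B}h(x)+\sum_{a\in A}q_D(a)\big(n+1-h(a)\big)\le\sum_{x\in D}\big(n+1-h(x)\big).$$
The multiples of $n+1$ cancel, since $\sum_{a\in A}q_D(a)=d$. Any $j$ distinct ranks sum to at least $\binom{j+1}2$, so
$$\sum_{a\in A}q_D(a)h(a)\ \ge\ \sum_{x\in D}h(x)+\sum_{x\in B}h(x)\ \ge\ \binom{d+1}2+\binom{d-r+1}2.\tag{7}$$
The right side equals $d(d-r+1)+\binom r2$, and $q_D(a)=d\,e(D-a)/e(D)$. Divide by $d$. ∎

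*Proof of Corollary 4.2.* This implication was noted in [AK]. Let $s<t$ be neighbors in the list defining $\operatorname{gap}(P)$, and put $w=\mathrm w(P)$. Apply (1) to the ideal $D=\{x:h(x)\le s\}$, and to its complement in the dual poset:
$$s\ge|D|-w+1,\qquad n+1-t\ge n-|D|-w+1.$$
Each inequality is trivial if its ideal is empty. Their sum gives $t-s\le2w-1$. ∎

**Remark 4.4.** Adding $\sum_{a\in A}h(a)$ to the first inequality in (7) gives $\sum_{a\in A}(q_D(a)+1)h(a)\ge d(d+1)$. Therefore
$$\max_{a\in A}h(a)\ge \frac{d(d+1)}{d+r}.$$
Equality holds when $P=D$ consists of $r$ unrelated chains of equal length.

### 4.3 Kahn's inequality from one section

Brunn's principle, a form of the Brunn–Minkowski theorem [S, Section 7.1], says the following. For a convex body in $\mathbb R^{n-m}\times\mathbb R^m$, the $m$th root of the volume of its section over $x\in\mathbb R^{n-m}$ is concave on the set where that section is nonempty. It yields (1), and hence Corollary 4.2, although this argument does not give the weights in (2).

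*Second proof of (1).* Let $B=D\setminus A$ and $m=|B|$. We may assume $m\ge1$. For $x\in\Omega=\mathcal O(P\setminus B)$, let $K_x\subseteq\mathbb R^B$ be the section of $\mathcal O(P)$ over $x$. Since $B$ is an ideal, $0\in K_x$ and $K_{\mathbf 1}=\mathcal O(B)$. Thus
$$\rho(x)=\big(\operatorname{vol}K_x/\operatorname{vol}\mathcal O(B)\big)^{1/m}$$
is concave on $\Omega$, with $\rho(\mathbf 1)=1$. Each element of $B$ is below some element of $A$. So $K_x\subseteq(\max_{a\in A}x_a)\,\mathcal O(B)$, and $\rho(x)\le\max_{a\in A}x_a$.

For $0\le t<1$, the map $x\mapsto(1-t)x+t\mathbf 1$ sends $\Omega$ into itself. Concavity gives
$$\int_\Omega\rho^{m+1}\ \ge\ (1-t)^{n-m}\int_\Omega\big((1-t)\rho+t\big)^{m+1}.$$
Equality holds at $t=0$, and differentiating there yields $(n+1)\int\rho^{m+1}\ge(m+1)\int\rho^m$. The restriction $Y=F|_{P\setminus B}$ has density proportional to $\rho^m$. By (4) and Jensen's inequality,
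$$\max_{a\in A}\frac{h(a)}{n+1}\ \ge\ \rho(\mathbb EY)\ \ge\ \mathbb E\rho(Y)\ \ge\ \frac{m+1}{n+1}.\qquad∎$$

## 5. Chain-gap counterexample

**Theorem 5.1 (Haqi).** *Given $L>0$, some poset $P$ of width two has $\operatorname{gap}_P(C)\ge L$ for all nonempty chains $C$.*

### 5.1 The construction

Let $N$ be large. For $N\le j\le N^3$, take a chain $A_j$ of size $j$ and a chain $B_j$ of size $N^2$. The relations between blocks are exactly
$$A_i<A_j,\qquad B_i<B_j,\qquad B_i<A_j\qquad(i<j).$$
The resulting poset $P$ is the union of the chains $A=\bigcup A_j$ and $B=\bigcup B_j$, and has width two.

Put $D_j=\bigcup_{i\le j}(A_i\cup B_i)$, with $D_{N-1}=\varnothing$. All of $A_j$ is above all of $D_{j-1}$, and all of $B_j$ is below all of $P\setminus D_j$.

### 5.2 An elementary estimate

**Lemma 5.2.** *Let a poset $Q$ be partitioned into an ideal $D$ and two nonempty chains $S,T$ with top elements $s,t$. Suppose that all of $S$ is above all of $D$, and that there is no relation between $S$ and $T$. Then*
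$$\frac{e(Q-s)}{e(Q-t)}\ge\frac{|S|}{|T|},\qquad |Q|-h_Q(t)\ge\frac{|S|}{|T|+1}.$$

*Proof.* Condition on the shortest prefix of the extension that contains $D$. It misses $S$, so the remainder is a uniform shuffle of $S$ with some $T'\subseteq T$. This shuffle ends in $s$ with probability $|S|/(|S|+|T'|)$, and otherwise in $t$. The mean number of elements of $S$ after $t$ is $|S|/(|T'|+1)$, also when $T'$ is empty. Use $|T'|\le|T|$ and average. ∎

### 5.3 Proof of the spacing bounds

*Proof of Theorem 5.1.* Apply Lemma 5.2 to $P$ with $(S,T)=(A_{N^3},B_{N^3})$, and to its dual with $(S,T)=(B_N,A_N)$. This gives
$$n+1-h(\max B)\ge N,\qquad h(\min A)\ge N.$$
So every chain contained in $A$ or in $B$ has gap at least $N$.

Any other chain has consecutive elements $x\in B_j$ and $y\in A_i$ with $j<i$. For this $j$, let $I_k$ be the ideal obtained from $D_j$ by exchanging the top $k$ elements of $A\cap D_j$ for the bottom $k$ elements of $B\setminus D_j$.

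The first $|D_j|$ elements of $f$ include $B\cap D_j$ and avoid $A\setminus D_j$. They therefore form $I_Z$ for some random $Z\ge0$. The $Z$ elements of $D_j\setminus I_Z$ come after $x$ and before $y$, so $h(y)-h(x)\ge\mathbb EZ$. It remains to show that $\mathbb EZ\to\infty$ as $N\to\infty$, uniformly in $j$.

For $0\le k<N$, apply Lemma 5.2 twice.

- In $I_k\cup I_{k+1}$, take the ideal $D_{j-1}$. The remaining chains $S\subseteq A$ and $T\subseteq B$ have sizes $j-k$ and $N^2+k+1$.
- In the dual of $P\setminus(I_k\cap I_{k+1})$, take the ideal $P\setminus D_{j+1}$. The remaining chains $S\subseteq B$ and $T\subseteq A$ have sizes $N^2-k$ and $j+k+2$.

We obtain
$$\frac{\mathbb P(Z=k+1)}{\mathbb P(Z=k)}=\frac{e(I_{k+1})}{e(I_k)}\cdot\frac{e(P\setminus I_{k+1})}{e(P\setminus I_k)}\ \ge\ \frac{j-k}{N^2+k+1}\cdot\frac{N^2-k}{j+k+2}.$$
For fixed $k$, the right side tends to $1$ uniformly in $j\ge N$. Hence, for fixed $k$ and $M$,
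$$1\ge\mathbb P(k\le Z<k+M)\ge(M-o(1))\,\mathbb P(Z=k).$$
Since $M$ is arbitrary, each $\mathbb P(Z=k)$ tends to $0$ uniformly in $j$. Thus $\mathbb EZ\to\infty$ uniformly. ∎

## 6. The gap–entropy counterexample

Write $C_L$ for the chain of size $L$, $\oplus$ for ordinal sum and $\sqcup$ for parallel sum. Haqi's posets are
$$P_0=C_2,\qquad R_r=C_{L_r}\oplus P_{r-1}\oplus C_{L_r},\qquad P_r=R_r\sqcup R_r.$$
Put $m_r=|R_r|$, and call the two copies of $P_{r-1}$ the *cores* of $P_r$.

**Theorem 6.1.** *The positive integers $L_r$ can be chosen so that, for all $r\ge0$,*
$$\tau(P_r)<2,\qquad \operatorname{gap}(P_r)=\prod_{i=1}^r\frac{2m_i+1}{m_i+1}\ge(3/2)^r.$$

*Proof.* Every poset has gap at least $1$, and the added chains contribute only unit spacings. So $\operatorname{gap}(R_r)=\operatorname{gap}(P_{r-1})$. Since $\mathcal O(P_r)=\mathcal O(R_r)^2$, formula (4) shows that doubling multiplies all spacings by $(2m_r+1)/(m_r+1)\ge3/2$. As $\operatorname{gap}(P_0)=1$, the gap formula follows.

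We prove by induction that $H(\sigma_{P_r}|_X)\le2|X|-2$ for nonempty $X$. This is clear for $r=0$. For $r\ge1$, put $p=|P_{r-1}|$. Suppose $X$ meets $k$ cores and has $t$ elements outside them, and put $s=t+k-1\ge0$.

Let $W$ be the binary word recording which copy of $R_r$ contains each successive element of $\sigma_{P_r}|_X$. Together with the orders of the selected elements in each core, $W$ determines $\sigma_{P_r}|_X$. Each core carries a uniform extension, so induction gives
$$H(\sigma_{P_r}|_X)\le2(|X|-t)-2k+H(W).$$
It therefore suffices to show $H(W)\le2s$. We use that there are at most $2^{\ell-1}$ binary words of length $\ell\ge1$ with a given number of ones.

If $s=0$, then $X$ lies in one copy and $W$ is deterministic. If $|X|>4p$, then $s\ge|X|-2p-1$, so $H(W)\le|X|-1\le2s$.

Now let $s\ge1$ and $|X|\le4p$. Given $F(x)=\xi$, an element $x$ falls between two elements of the opposite core with probability
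$$\mathbb P\big(L_r<\operatorname{Bin}(2L_r+p,\xi)<L_r+p\big)=O_p(L_r^{-1/2}).$$
This bound is uniform in $\xi$: the mass at $i$ is largest for $\xi=i/m_r$, where Stirling's formula applies. So, with probability $1-o(1)$ as $L_r\to\infty$, the selected elements of each core are consecutive in $\sigma_{P_r}|_X$.

On this event, contract each such run to one letter. The resulting word has length $s+1$ and a fixed number of ones. It determines $W$, since $X$ fixes which occurrence of each letter must be expanded, and by how much.

Thus $W$ lies with probability $1-o(1)$ in a set of size at most $2^s$, and always in a set of size at most $2^{4p}$. Hence $H(W)\le s+o(1)$ uniformly in $X$, which is at most $2s$ once $L_r$ is large. ∎

## References

- [Ag] A. Aguilera, *A gap above one third in the balance constants of finite posets*, arXiv:2612.27594 (2026).
- [Ai] M. Aires, *Proof of the Kahn–Saks conjecture*, arXiv:2609.30895 (2026).
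- [AK] M. Aires and J. Kahn, *Balancing extensions in posets of large width*, arXiv:2509.11549 (2025).
- [CP] S. H. Chan and I. Pak, *Linear extensions of finite posets*, arXiv:2311.02743 (2023).
- [Fi] P. C. Fishburn, *A correlational inequality for linear extensions of a poset*, Order 1 (1984), 127–137.
- [Fr] M. Fradelizi, *Sections of convex bodies through their centroid*, Arch. Math. 69 (1997), 515–522.
- [H] A. Haqi, *On the gap of finite posets*, arXiv:2608.12678 (2026).
- [KL] J. Kahn and N. Linial, *Balancing extensions via Brunn–Minkowski*, Combinatorica 11 (1991), 363–368.
- [LP] T. Lam and P. Pylyavskyy, *Cell transfer and monomial positivity*, J. Algebraic Combin. 26 (2007), 209–224.
- [S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
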